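\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tq}{\widetilde q}
\newcommand{\tu}{\widetilde u}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tI}{\widetilde I}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\title[Inverse medium problem]{Optimal Stability Estimates for the Inverse Medium Problem with Internal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a positive potential $q$ from the energy density $qu^2$ of a single solution $u$, which may vanish and change sign. We prove a two-sided weighted Lipschitz estimate and use it to determine the modulus of continuity of the inverse map on $C^{0,\alpha}$ potentials, up to constants. For errors on $\sqrt{qu^2}$ measured in $L^s$, the optimal interior H\"older exponent is $\alpha/(\alpha+N+n/s)$, where $N$ is the largest vanishing order of $u$. This extends to the whole domain if the Dirichlet datum has only simple zeros. For an arbitrary Dirichlet datum we obtain the global rate $|\ln\varepsilon|^{-\alpha}$, and we show that it cannot be improved even for smooth data. In particular, H\"older stability up to the boundary is false in general.
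\end{abstract}

\maketitle

\section{Introduction}

In microwave imaging by elastic deformation, a body is illuminated by an electromagnetic wave while ultrasound is focused at its interior points. A first inversion converts the boundary measurements into the local electric energy density \cite{ACGRT}. We are concerned with the second inversion, which should return the permittivity from this density. The density carries little information where the field is small, and the question is how much stability is lost there.

\smallskip
Let $\Omega$ be a bounded domain of $\mathbb R^n$, $n\ge2$, with boundary $\Gamma$, and let $L=\dv(A\nabla\,\cdot\,)$. Coefficients and solutions are real valued. The following assumptions are in force throughout.

\medskip
\noindent{\bf a1}. $\Omega$ is of class $C^{1,1}$.

\smallskip
\noindent{\bf a2}. $A=(a^{ij})$ is symmetric, uniformly elliptic and Lipschitz continuous on $\overline\Omega$.

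\smallskip
\noindent{\bf a3}. $g\in W^{2-1/p,p}(\Gamma)$ for some $n<p<\infty$, and $g\not\equiv0$.

\medskip
Given a solution of the boundary value problem (BVP)
\begin{equation}\label{bvp}
Lu+qu=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma,
\end{equation}
with $q>0$, we want to recover $q$ from
\[
I=qu^2,\qquad\text{or equivalently from}\qquad J=\sqrt I=\sqrt q\,|u|.
\]

Triki \cite{Tr} proved uniqueness and a local stability estimate. Lipschitz estimates for positive solutions below the first eigenvalue are given by Choulli \cite{Ch}. For solutions with zeros, Choulli and Triki \cite{CT1} considered, in dimensions $2$ and $3$, Lipschitz potentials that are close to a non-resonant reference potential and agree on $\Gamma$. They obtained
\begin{equation}\label{old}
\|J(q-\tq)\|_{H^1(\Omega)}\le C\|J-\tJ\|_{H^1(\Omega)}^{1/2}.
\end{equation}
They deduced a double logarithmic bound for $\|q-\tq\|_{L^\infty(\Omega)}$ when $g$ has no zeros, or when $q=\tq$ near $\Gamma$.

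\smallskip
The best results we know of are of H\"older type and concern $L=\Delta$. Alessandrini \cite{Al} proved an interior $L^1$ estimate for bounded potentials, with no spectral condition. Choulli and Triki \cite{CT2} proved $L^\infty$ estimates in the interior, and up to those boundary points near which $g$ either has no zero or vanishes identically. In these works the exponent comes from doubling inequalities and is not identified. The remaining boundary points are not covered, not even the simple zeros of $g$.

\smallskip
Here we find the optimal rate for every $g$. We first show that the error on $J$ is equivalent to the error on $q$, weighted by $|u|$, plus the error on $u$. This also removes the exponent $1/2$ from \eqref{old}. The stability of the inverse problem is then governed by the size of $u$ on small balls, for which we prove sharp lower bounds both in the interior and at the boundary.

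\smallskip
Section \ref{s2} contains the statements and Section \ref{s3} collects facts on the direct problem. Uniqueness is treated in Section \ref{s4} and the weighted estimates in Section \ref{s5}. The unweighted estimates and their optimality are established in Section \ref{s6}. A Carleman inequality is proved in Appendix \ref{app}.

\section{Main results}\label{s2}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, with $n/s=0$ if $s=\infty$. We write $[\,\cdot\,]_\alpha$ for the H\"older seminorm on $\overline\Omega$, and $\Omega(x,r)=B(x,r)\cap\Omega$.

Fix $0<q_-<q_+$, $E>0$, $M>0$ and $0<\alpha\le1$. Let $\mathscr A$ be the set of pairs $(q,u)\in L^\infty(\Omega)\times W^{2,p}(\Omega)$ that solve \eqref{bvp} and satisfy
\[
q_-\le q\le q_+,\qquad \|u\|_2\le E.
\]
The last condition amounts to a bound on the data. We allow $0$ to be a Dirichlet eigenvalue of $L+q$. We set
\[
\mathscr A_\alpha=\{(q,u)\in\mathscr A;\ [q]_\alpha\le M\},
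\]
with the topology of uniform convergence. For suitable constants, $\mathscr A_1$ contains the class considered in \cite{CT1,CT2}. The data of a second pair $(\tq,\tu)$ are denoted by $\tI$ and $\tJ$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Omega,A,g,p,q_\pm,E,M,\alpha$.

\begin{theorem}\label{t1}{\rm (Weighted stability)}
For $(q,u),(\tq,\tu)\in\mathscr A$ and $1\le s\le\infty$,
\begin{equation}\label{w1}
c\|J-\tJ\|_s\le\|u(q-\tq)\|_s+\|u-\tu\|_s\le C\|J-\tJ\|_s .
\end{equation}
If both pairs belong to $\mathscr A_1$, then also
\begin{equation}\label{w2}
\|J(q-\tq)\|_{H^1(\Omega)}\le C\|J-\tJ\|_{H^1(\Omega)} .
\end{equation}
\end{theorem}

To remove the weight, let $K\subset\overline\Omega$ be compact and non-empty, and let $1\le s\le\infty$. We associate with $u$ the functions
\[
m(r)=\inf_{x\in K}\|u\|_{L^s(\Omega(x,r))},\qquad
\rho(\varepsilon)=\sup\{r>0;\ r^\alpha m(r)\le\varepsilon\},\qquad\rho(0)=0 .
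\]
Since $J$ is comparable to $|u|$, the function $m$ can be read from the data up to a constant factor.

A pair $(q,u)\in\mathscr A_\alpha$ is called \emph{regular} if $0$ is not a Dirichlet eigenvalue of $L+q$ and all the a priori bounds are strict: $q_-<q<q_+$ on $\overline\Omega$, $[q]_\alpha<M$ and $\|u\|_2<E$. This notion is used only for optimality.

\begin{theorem}\label{t2}{\rm (Exact modulus of continuity)}
For $(q,u),(\tq,\tu)\in\mathscr A_\alpha$,
\[
\max_K|q-\tq|\le C\rho\big(\|J-\tJ\|_s\big)^\alpha .
\]
Conversely, let $(q,u)$ be regular. There is $c>0$, depending also on this pair, such that for every small $\varepsilon>0$ some $(\tq,\tu)\in\mathscr A_\alpha$ satisfies
\[
\|J-\tJ\|_s\le\varepsilon\qquad\text{and}\qquad\max_K|q-\tq|\ge c\rho(\varepsilon)^\alpha .
\]
\end{theorem}

The vanishing order of $u$ at $x\in\overline\Omega$ is
\[
\ord(u,x)=\sup\{k\in\{0,1,2,\dots\};\ u(y)=O(|y-x|^k)\text{ as }y\to x,\ y\in\Omega\}.
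\]
For the H\"older estimates we need one more assumption.

\medskip
\noindent{\bf a4}. At each $x\in K\cap\Gamma$, either $g(x)\ne0$, or the tangential gradient $\nabla_\Gamma g(x)$ is not zero, or $g$ vanishes identically near $x$.

\medskip
This is void if $K\subset\Omega$. It holds for $K=\overline\Omega$ if all the zeros of $g$ are simple.

\begin{theorem}\label{t3}{\rm (Optimal H\"older stability)}
Assume {\bf a4}, and let $\mathscr F$ be a non-empty closed subset of $\mathscr A_\alpha$, for instance $\mathscr A_\alpha$ itself or a single pair. Then
\[
N=\sup\{\ord(u,x);\ (q,u)\in\mathscr F,\ x\in K\}
\]
is finite. For $(q,u)\in\mathscr F$ and $(\tq,\tu)\in\mathscr A_\alpha$,
\begin{equation}\label{h1}
\max_K|q-\tq|\le C\|J-\tJ\|_s^{\frac{\alpha}{\alpha+N+n/s}},\qquad1\le s\le\infty .
\end{equation}
If $K=\overline\Omega$, then also
\begin{equation}\label{h2}
\|q-\tq\|_\infty\le C\|I-\tI\|_\infty^{\frac{\alpha}{\alpha+2N}} .
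\end{equation}
Here $C$ depends also on $\mathscr F$ and $K$. If $\mathscr F$ consists of one regular pair, the exponent in \eqref{h1} cannot be increased. Neither can the exponent in \eqref{h2}, provided $A\in C^{1,\alpha}(\overline\Omega)$.
\end{theorem}

Every value of $N$ occurs. Indeed, in a disc with $L=\Delta$, $q$ a non-resonant constant and $g=\cos N\theta$, the solution vanishes to order $N$ at the centre. Hence no exponent works for all $g$, even in the interior.

Without {\bf a4} we have the following.

\begin{theorem}\label{t4}{\rm (General stability)}
For $(q,u),(\tq,\tu)\in\mathscr A_\alpha$ with $I\neq\tI$,
\[
\|q-\tq\|_\infty\le C\Big[\ln\Big(2+\|I-\tI\|_1^{-1}\Big)\Big]^{-\alpha}.
\]
\end{theorem}

Since $\|I-\tI\|_1\le C\|J-\tJ\|_1$, the same rate holds for every data norm used above. The last theorem shows that it is optimal in every domain and for all these norms.

\begin{theorem}\label{t5}{\rm (Optimality of the logarithmic rate)}
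Let $L=\Delta$, and assume that $\lambda\in(q_-,q_+)$ is not a Dirichlet eigenvalue of $-\Delta$. Let $\sigma$ be a positive function on $(0,\infty)$ with $\sigma(\varepsilon)\to0$ as $\varepsilon\to0$. There are a boundary datum $g\not\equiv0$, which is the trace of a function in $C^\infty(\overline\Omega)$, and pairs $(\lambda,u),(q_j,u_j)\in\mathscr A_\alpha$ with $q_j-\lambda\in C_c^\infty(\Omega)$, such that
\[
\varepsilon_j=\|J-J_j\|_\infty+\|J-J_j\|_{H^1(\Omega)}\to0
\qquad\text{and}\qquad
\frac{\|q_j-\lambda\|_\infty}{\sigma(\varepsilon_j)\,|\ln\varepsilon_j|^{-\alpha}}\to\infty .
\]
Here $J$ and $J_j$ are the data of $(\lambda,u)$ and $(q_j,u_j)$.
\end{theorem}

\section{Regularity and compactness of the solutions of the BVP}\label{s3}

We use three known facts.

\smallskip
\noindent(F1) The inverse $G$ of $-L$ with zero Dirichlet condition is symmetric and preserves positivity. It is bounded from $L^s(\Omega)$ to $W^{2,s}(\Omega)$ for $1<s<\infty$ \cite[Theorem 9.15, Lemma 9.17]{GT}. In particular $\|Gf\|_\infty\le C\|f\|_p$. By symmetry and Riesz--Thorin interpolation, $G$ is bounded on $L^s(\Omega)$ uniformly in $1\le s\le\infty$.

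\smallskip
In the next two facts, $v$ solves $\dv(A\nabla v)+Vv=0$ in a connected open set, with $A$ as in {\bf a2} and $V$ bounded.

\smallskip
\noindent(F2) If $r\le1$ and $B(x,2r)$ lies in this set, then \cite[Theorems 9.11 and 9.20]{GT}
\[
\sup_{B(x,r)}(|v|+r|\nabla v|)\le Cr^{-n}\|v\|_{L^1(B(x,2r))}.
\]

\noindent(F3) If $v\not\equiv0$, then $v$ has no zero of infinite order in this set, and $\{v=0\}$ has measure zero \cite{GL}; see also \cite[Theorem 4.1]{CT1}.

\smallskip
By the uniform interior ball property of $C^{1,1}$ domains, there is $R\in(0,1]$ such that \emph{every} point of $\overline\Omega$ lies on the boundary of an open ball of radius $R$ contained in $\Omega$. We set $\beta=1-n/p$.

\begin{lemma}\label{comp}
We have $\|u\|_{C^{1,\beta}(\overline\Omega)}\le C$ for $(q,u)\in\mathscr A$. Every sequence in $\mathscr A$ has a subsequence along which $q_k\to q$ weakly-$*$ in $L^\infty(\Omega)$ and $u_k\to u$ in $C^1(\overline\Omega)$, with $(q,u)\in\mathscr A$. The set $\mathscr A_\alpha$ is compact. Moreover:

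{\rm(i)} $|\{|u|\le t\}|\to0$ as $t\to0$, uniformly on $\mathscr A$;

{\rm(ii)} for each $r>0$, $\|u\|_{L^1(\Omega(x,r))}$ has a positive lower bound independent of $(q,u)\in\mathscr A$ and $x\in\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\Phi\in W^{2,p}(\Omega)$ extend $g$. Then $u=\Phi+G(qu+L\Phi)$, so
\[
\|u\|_{W^{2,p}(\Omega)}\le C(1+\|u\|_p)\le C(1+\|u\|_2)+\tfrac12\|u\|_{W^{2,p}(\Omega)} .
\]
The $C^{1,\beta}$ bound and the compactness statements follow from the Sobolev, Banach--Alaoglu and Arzel\`a--Ascoli theorems. A limit $u$ is not identically zero because $g\not\equiv0$.

If $t_k\to0$ and $u_k\to u$, then $\{|u_k|\le t_k\}\subset\{|u|\le t_k+\|u_k-u\|_\infty\}$. The measure of the latter set tends to $0$ by (F3), which proves (i). If (ii) failed, a limit $u$ would vanish on a non-empty open set, contrary to (F3).
\end{proof}

\begin{lemma}\label{taylor}
Let $v\in C^{k,\beta}(\overline\Omega)$, $y\in\overline\Omega$ and $0<t\le R$. Then
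\[
\sum_{|\gamma|\le k}|\partial^\gamma v(y)|\le C_k\Big(t^{-n-k}\|v\|_{L^1(\Omega(y,t))}+t^\beta\|v\|_{C^{k,\beta}(\overline\Omega)}\Big).
\]
\end{lemma}

\begin{proof}
The set $\Omega(y,t)$ contains a ball $D$ of radius $t/2$ with $y\in\partial D$. Let $T$ be the Taylor polynomial of degree $k$ of $v$ at $y$. On $D$ we have $|v-T|\le C_kt^{k+\beta}\|v\|_{C^{k,\beta}}$. By scaling and the equivalence of norms on polynomials, $t^{n+k}\sum_{|\gamma|\le k}|\partial^\gamma v(y)|\le C_k\|T\|_{L^1(D)}$.
\end{proof}

\section{Uniqueness}\label{s4}

For two pairs in $\mathscr A$ we set
\[
z=u-\tu,\qquad h=\sqrt q\,u-\sqrt{\tq}\,\tu,\qquad d=\sqrt q+\sqrt{\tq}.
\]
Expanding the products gives
\begin{align}
-Lz+\sqrt{q\tq}\,z&=dh,\label{id1}\\
u(q-\tq)&=d\,(h-\sqrt{\tq}\,z).\label{id2}
\end{align}
Identity \eqref{id1} is used in \cite{CT1} when $h=0$. It is used for positive solutions in \cite{Ch}, following \cite{BRUZ}. The difficulty in our setting is that the data give $J-\tJ$ and not $h$.

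We first estimate $|u|-|\tu|$. As in \cite{Al}, we work on a set where this difference is so large that neither solution can vanish.

\begin{proposition}\label{uniq}
For $(q,u),(\tq,\tu)\in\mathscr A$,
\[
\big\||u|-|\tu|\big\|_\infty\le2q_-^{-1/2}\|J-\tJ\|_\infty .
\]
If $I=\tI$, then $q=\tq$ and $u=\tu$.
\end{proposition}

\begin{proof}
Let $\varepsilon>\|J-\tJ\|_\infty$, $\kappa=2q_-^{-1/2}$, $w=|u|-|\tu|$ and $D=\{w>\kappa\varepsilon\}$. Since $w=0$ on $\Gamma$, we have $D\Subset\Omega$. In $D$, $|u|>\kappa\varepsilon$ and
\[
\sqrt{q_+}\,|\tu|\ge J-\varepsilon\ge\varepsilon
\]
almost everywhere. By continuity, $u$ and $\tu$ have no zeros in $D$. Thus $|u|$ and $|\tu|$ solve in $D$ the same equations as $u$ and $\tu$, and \eqref{id1} applies to them:
\[
-Lw=d(J-\tJ)-\sqrt{q\tq}\,w\le\varepsilon\big(d-\kappa\sqrt{q\tq}\big)\le0\quad\text{in }D.
\]
As $w=\kappa\varepsilon$ on $\partial D$, the maximum principle forces $D=\emptyset$. Exchanging the two pairs yields the estimate.

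If $I=\tI$, then $|u|=|\tu|$, and so $q=\tq$ almost everywhere by (F3). Hence $Lz+qz=0$ and $z(u+\tu)=0$. Near a boundary point where $g\ne0$, the function $u+\tu$ has no zeros. So $z$ vanishes on an open set, and $z\equiv0$ by (F3).
\end{proof}

\section{Weighted stability estimates}\label{s5}

Let $S=\{x\in\Omega;\ u(x)\tu(x)<0\}$. On $S$ we have $|z|=|u|+|\tu|$. Therefore
\begin{equation}\label{hS}
|h|=|J-\tJ|\ \text{ in }\Omega\setminus S,\qquad |h|\le\sqrt{q_+}\,|z|\ \text{ in }S .
\end{equation}
We also have
\begin{equation}\label{zG}
|z|\le G(d|h|)\le C\,G|h| .
\end{equation}
Indeed, by \eqref{id1}, the functions $G(d|h|)\pm z$ are supersolutions of $-L+\sqrt{q\tq}$ that vanish on $\Gamma$.

The idea is that $S$ is small, so that its contribution to \eqref{zG} can be absorbed.

\begin{lemma}\label{sign}
For each $\eta>0$ there is $\varepsilon_0>0$ such that $|S|\le\eta$ for any two pairs in $\mathscr A$ with $\|I-\tI\|_1\le\varepsilon_0$.
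\end{lemma}

\begin{proof}
Otherwise there are two sequences of pairs with $\|I_k-\tI_k\|_1\to0$ and $|S_k|>\eta$. We may assume that both converge as in Lemma \ref{comp}. Then $q_ku_k^2$ and $\tq_k\tu_k^2$ converge weakly-$*$ to the data of the limit pairs, so these data are equal. By Proposition \ref{uniq} the limits coincide, whence $\|z_k\|_\infty\to0$. Since $S_k\subset\{|u_k|\le\|z_k\|_\infty\}$, this contradicts Lemma \ref{comp}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first inequality in \eqref{w1} follows from $|J-\tJ|\le|h|$ and \eqref{id2}. In view of \eqref{zG}, (F1) and \eqref{id2}, the second one reduces to
\begin{equation}\label{key}
\|h\|_s\le C\|J-\tJ\|_s .
\end{equation}

Let $Tf=1_SG(1_Sf)$. By (F1), the norm of $T$ on $L^\infty(\Omega)$ is at most $C|S|^{1/p}$. Since $T$ is symmetric, the same bound holds on $L^1(\Omega)$, and by interpolation on every $L^s(\Omega)$. From \eqref{hS} and \eqref{zG},
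\[
1_S|h|\le C\,G|J-\tJ|+C\,T(1_S|h|),
\]
and consequently
\[
\|1_Sh\|_s\le C\|J-\tJ\|_s+C_1|S|^{1/p}\|1_Sh\|_s .
\]
Lemma \ref{sign} provides $\varepsilon_0$ such that $C_1|S|^{1/p}\le1/2$ when $\|I-\tI\|_1\le\varepsilon_0$. In that case \eqref{key} follows, using \eqref{hS} once more. If $\|I-\tI\|_1>\varepsilon_0$, then $\|J-\tJ\|_s\ge c$, and \eqref{key} holds because $\|h\|_\infty\le C$.

\smallskip
Now let $q$ and $\tq$ be Lipschitz. Set
\[
e=u(q-\tq),\qquad\Lambda=|J-\tJ|+|\nabla(J-\tJ)|+|z|+|\nabla z| .
\]
By \eqref{id1} and \eqref{key}, $\|z\|_{H^1(\Omega)}\le C\|J-\tJ\|_2$. Hence $\|\Lambda\|_2\le C\|J-\tJ\|_{H^1(\Omega)}$.

In the open set $\{u\tu>0\}$ we have locally $h=\pm(J-\tJ)$, and \eqref{id2} gives $|e|+|\nabla e|\le C\Lambda$. In the open set $S$ we have $|u|\le|z|$ and, locally,
\[
\pm(J-\tJ)=\sqrt q\,u+\sqrt{\tq}\,\tu=du-\sqrt{\tq}\,z .
\]
This implies $|u|+|\nabla u|\le C\Lambda$ in $S$, and again $|e|+|\nabla e|\le C\Lambda$. By (F3), these two sets cover $\Omega$ up to a null set. On both of them, the Lipschitz function $J(q-\tq)$ is locally equal to $\pm\sqrt q\,e$. This proves \eqref{w2}.
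\end{proof}

\section{General stability estimates}\label{s6}

\subsection{Local behaviour of the solutions}

Lower bounds by some power of the radius follow from doubling inequalities. We need the exact power, uniformly in the centre and in the solution. The next lemma is a uniform version of the classical local asymptotics of solutions \cite{Be,Ha}. Its proof is a growth dichotomy of the kind used in \cite{Si}.

\begin{lemma}\label{dich}
Let $A$ be as in {\bf a2} on an open set $U$. Let $\mathscr S$ be the set of solutions in $U$ of the equations $\dv(A\nabla v)+Vv=0$ with $|V|\le V_0$. Suppose that $v_0\in\mathscr S$, $x_0\in U$ and $\ord(v_0,x_0)\le k<\infty$. Then there are $c,\delta>0$, depending also on $v_0$, $x_0$ and $k$, such that
\[
\|v\|_{L^1(B(x,r))}\ge cr^{k+n}
\]
whenever $v\in\mathscr S$, $\sup_U|v-v_0|\le\delta$, $|x-x_0|\le\delta$ and $0<r\le\delta$.
\end{lemma}

\begin{proof}
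Let $\mathbb B$ be the unit ball and let $\|\cdot\|$ be the norm of $L^2(\mathbb B)$. For $x$ near $x_0$ and small $r$, the function $v_r(y)=v(x+rA(x)^{1/2}y)$ satisfies
\[
\dv(A_r\nabla v_r)+r^2V_rv_r=0\ \text{ in }\mathbb B,\qquad\|A_r-\mathrm{Id}\|_{W^{1,\infty}(\mathbb B)}\le Cr,\qquad|V_r|\le V_0 .
\]
The space $\Delta H^2_0(\mathbb B)$ is closed in $L^2(\mathbb B)$, and its orthogonal complement consists of the harmonic functions. We can thus write $v_r=H+\Delta\phi$, with $H$ harmonic, $\phi\in H_0^2(\mathbb B)$ and $\|\phi\|_{H^2}\le C\|\Delta\phi\|$. By the equation,
\[
\|\Delta\phi\|^2=\int_{\mathbb B}v_r\Delta\phi=\int_{\mathbb B}v_r\big(\dv((\mathrm{Id}-A_r)\nabla\phi)-r^2V_r\phi\big)\le Cr\|v_r\|\,\|\Delta\phi\| .
\]
Hence $\|v_r-H\|\le Cr\|v_r\|$.

Let $\Pi$ be the orthogonal projection onto the harmonic polynomials of degree at most $k$. Set $P(r)=\|\Pi v_r\|$ and $Q(r)=\|v_r-\Pi v_r\|$. We have $v_{r/2}=v_r(\cdot/2)$. This dilation multiplies the component of degree $j$ of $H$ by $2^{-j}$, and these components are orthogonal. Therefore
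\begin{equation}\label{PQ}
\begin{aligned}
P(r/2)&\ge2^{-k}P(r)-C_1r\,(P(r)+Q(r)),\\
Q(r/2)&\le2^{-k-1}Q(r)+C_1r\,(P(r)+Q(r)).
\end{aligned}
\end{equation}
Fix a small $r_*$ with $C_1r_*\le2^{-k-4}$.

Suppose that, for $(v,x)=(v_0,x_0)$, we have $P(r)\le Q(r)$ for all $r\le r_*$. Then $Q(r/2)\le2^{-k-1}(1+2^{k+2}C_1r)Q(r)$. Iterating, we get $\|v_r\|=O(r^{k+1})$ along $r=2^{-j}r_*$. By (F2), $\ord(v_0,x_0)\ge k+1$, which is excluded.

So $P(r_1)>Q(r_1)$ for some $r_1\le r_*$. This inequality persists for $(v,x)$ close to $(v_0,x_0)$, together with a bound $P(r_1)\ge c$. Now, if $P(r)>Q(r)$ and $r\le r_*$, then \eqref{PQ} gives
\[
P(r/2)\ge2^{-k}(1-2^{k+1}C_1r)P(r)\ge\tfrac78\,2^{-k}P(r)>\tfrac58\,2^{-k}P(r)\ge Q(r/2).
\]
By induction,
\[
P(2^{-j}r_1)\ge2^{-jk}P(r_1)\prod_{i\ge0}(1-2^{-i-3})\ge c\,2^{-jk}.
\]
Thus $\sup_{B(x,r)}|v|\ge cr^k$ for small $r$, and (F2) completes the proof.
\end{proof}

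\begin{proposition}\label{poly}
Under the assumptions of Theorem \ref{t3}, $N$ is finite. There is $c>0$, depending also on $\mathscr F$ and $K$, such that
\[
\|u\|_{L^1(\Omega(x,r))}\ge cr^{N+n},\qquad(q,u)\in\mathscr F,\ x\in K,\ 0<r\le1 .
\]
\end{proposition}

\begin{proof}
Fix $((q_0,u_0),x_0)\in\mathscr F\times K$ and let $k=\ord(u_0,x_0)$. We claim that $k<\infty$, and that $\|u\|_{L^1(\Omega(x,r))}\ge cr^{k+n}$ for small $r$, uniformly in a neighbourhood of this point. In that neighbourhood the vanishing order is then at most $k$. So the proposition follows from the claim and the compactness of $\mathscr F\times K$.

If $x_0\in\Omega$, the claim follows from (F3) and Lemma \ref{dich}.

If $x_0\in\Gamma$ and $g(x_0)\ne0$, then $k=0$. If $g(x_0)=0$ and $\nabla_\Gamma g(x_0)\ne0$, then $k=1$. In both cases, Lemma \ref{comp} gives $\sum_{|\gamma|\le k}|\partial^\gamma u|\ge c$ near $x_0$, uniformly on $\mathscr A$. The claim follows from Lemma \ref{taylor}.

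If $g=0$ near $x_0$, we use a standard reflection (compare \cite{AE}). Changes of variables of class $C^{1,1}$ preserve the form of the equation, the Lipschitz continuity of $A$ and the vanishing orders. We may therefore assume that $x_0=0$ and that $\Omega=\{x_n>0\}$ locally. Let $b$ be a Lipschitz extension to $\mathbb R^{n-1}$ of $(a^{in}/a^{nn})_{i<n}(\cdot,0)$, and let $b_t$ be its mollification at scale $t$. The first derivatives of $b_t(y')$ in $(y',t)$ are bounded and the second ones are $O(1/t)$. Hence
\[
\Psi(y',t)=(y'+tb_t(y'),t),\qquad t\ge0,
\]
is a $C^{1,1}$ change of variables near $0$. It fixes the points of $\{t=0\}$, and $\partial_t\Psi=(b,1)$ there. The new matrix, $\det(D\Psi)\,D\Psi^{-1}(A\circ\Psi)D\Psi^{-T}$, thus has vanishing $(i,n)$ entries on $\{t=0\}$ for $i<n$.

Extend these entries, their symmetric counterparts and $u$ as odd functions of $t$. Extend the other entries and the potential as even functions. We obtain a non-trivial solution, in a full ball, of an equation with Lipschitz matrix and bounded potential. Now (F3) and Lemma \ref{dich} apply. They give the claim, because a ball centred in $\{t\ge0\}$ has at least half of the $L^1$ norm of an odd function in its part $\{t>0\}$.
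\end{proof}

Without {\bf a4}, $u$ may vanish to infinite order on $\Gamma$, but its rate of decay is limited. Restrictions of this kind are classical; see the survey \cite{La}, and \cite{Bo} for related estimates in $C^{1,1}$ domains. We need the following uniform bound, in which no power of $r$ is lost.

\begin{proposition}\label{expo}
For $(q,u)\in\mathscr A$, $x\in\overline\Omega$ and $0<r\le1$,
\[
\|u\|_{L^1(\Omega(x,r))}\ge e^{-C/r}.
\]
\end{proposition}

\begin{proof}
By monotonicity it is enough to consider small $r$. The point $x$ lies on the boundary of a ball of radius $R$ contained in $\Omega$. Hence there are a constant $\ell>0$, independent of $x$, and an orthogonal matrix $O$ such that $\xi\mapsto x+\ell A(x)^{1/2}O\xi$ maps $D=B(e_n/2,1/2)$ into $\Omega$. In the variable $\xi$, $u$ becomes a solution $U$ of
\[
\dv(\widehat A\nabla U)+\widehat qU=0\ \text{ in }D,\qquad\widehat A(0)=\mathrm{Id}.
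\]
The norms of $\widehat A$ in $W^{1,\infty}$, of $\widehat q$ in $L^\infty$ and of $U$ in $C^1$ are uniformly bounded. Set
\[
\delta=\sup\{|U(\xi)|+|\nabla U(\xi)|;\ \xi\in D,\ |\xi|\le r\},\qquad 0<r\le1/5 .
\]

The inversion $\xi=y/|y|^2$ maps $\mathbb H=\{y_n>1\}$ onto $D$. Its differential is $|y|^{-2}\Sigma$, where $\Sigma=\mathrm{Id}-2yy^T/|y|^2$ is a reflection. The function $W(y)=U(\xi)$ satisfies
\[
\dv\big(|y|^{4-2n}\mathcal B\nabla W\big)+|y|^{-2n}\widehat qW=0,\qquad\mathcal B=\Sigma\widehat A\Sigma=\mathrm{Id}+\Sigma(\widehat A-\mathrm{Id})\Sigma .
\]
We have $|\widehat A-\mathrm{Id}|+|\nabla\Sigma|\le C|y|^{-1}$ and $|\nabla_y\widehat A|\le C|y|^{-2}$. Therefore $|\nabla\mathcal B|\le C|y|^{-2}\le Cy_n^{-2}$, and Lemma \ref{carl} applies to $\mathcal B$.

Let $v=|y|^{-n}W$. The equation for $W$ gives
\begin{equation}\label{ineqv}
|\dv(\mathcal B\nabla v)|\le C|y|^{-1}(|v|+|\nabla v|)\le Cy_n^{-1}(|v|+|\nabla v|)\quad\text{in }\mathbb H.
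\end{equation}
Moreover $|v|+|\nabla v|$ is bounded by $C|y|^{-n}$ in $\mathbb H$, and by $C\delta|y|^{-n}$ where $|y|\ge1/r$. Note that $|y|^{-n}\in L^2(\mathbb H)$.

Choose $\chi\in C_c^\infty(\mathbb H)$ equal to $1$ on $\{y_n\ge2,\ |y|\le1/r\}$ and to $0$ for $|y|\ge2/r$, with $C^2$ norm bounded independently of $r$. We apply Lemma \ref{carl} to $\chi v$. For large $\tau$, the terms coming from \eqref{ineqv} are absorbed by the left-hand side. The remaining terms contain derivatives of $\chi$, so they are supported in $\{y_n\le2\}\cup\{1/r\le|y|\le2/r\}$. As $\varphi$ is increasing and $\varphi(t)\le t$, we get
\[
e^{2\tau\varphi(3)}\int_{B(4e_n,1)}v^2\le C\big(e^{2\tau\varphi(2)}+e^{4\tau/r}\delta^2\big),\qquad\tau\ge\tau_1,
\]
with $C$ and $\tau_1$ independent of $r$. By Lemma \ref{comp}(ii), the integral is at least $c$. We fix $\tau$, independently of $r$, so large that the first term on the right is at most half of the left-hand side. This gives $\delta\ge e^{-C/r}$.

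Returning to $\Omega$, we find for each small $r$ a point $x'\in\overline\Omega$ with
\[
|x'-x|\le r/2,\qquad|u(x')|+|\nabla u(x')|\ge e^{-C_1/r}.
\]
We use Lemma \ref{taylor} at $x'$ with $k=1$ and $t=e^{-2C_1/(\beta r)}$, which is at most $r/2$ for small $r$. It yields
\[
e^{-C_1/r}\le Ct^{-n-1}\|u\|_{L^1(\Omega(x,r))}+Ce^{-2C_1/r},
\]
and the result follows.
\end{proof}

\subsection{Proof of the stability estimates}

We remove the weight by the interpolation argument of \cite{CT2}. For $x\in K$ and $y\in\Omega(x,r)$,
\[
|(q-\tq)(x)|\,|u(y)|\le2Mr^\alpha|u(y)|+|u(y)(q-\tq)(y)| .
\]
By Lemma \ref{comp}(ii), $m(r)>0$. Taking $L^s$ norms in $y$ and using Theorem \ref{t1}, we obtain
\begin{equation}\label{interp}
\max_K|q-\tq|\le2Mr^\alpha+C\,\frac{\|J-\tJ\|_s}{m(r)},\qquad r>0 .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{t2}]
If $r>\rho(\|J-\tJ\|_s)$, then $\|J-\tJ\|_s<r^\alpha m(r)$, and the right-hand side of \eqref{interp} is at most $Cr^\alpha$. Let $r$ decrease to $\rho(\|J-\tJ\|_s)$.
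\end{proof}

\begin{proof}[Proof of \eqref{h1} and \eqref{h2}]
All the estimates are trivial if the data error is zero (by uniqueness) or bounded away from zero. Proposition \ref{poly} and H\"older's inequality give $m(r)\ge cr^{N+n/s}$ for $r\le1$. The choice $r^{\alpha+N+n/s}=\|J-\tJ\|_s$ in \eqref{interp} proves \eqref{h1}.

\smallskip
For \eqref{h2}, let $\varepsilon=\|I-\tI\|_\infty$ and $\delta=\|q-\tq\|_\infty$. Let $0<r\le1$ and $t=c_0r^N$. By Proposition \ref{poly}, if $c_0$ is small then every $\Omega(x,r)$, $x\in\overline\Omega$, contains a point where $|u|\ge t$. Set $Z=S\cup\{|u|\le t\}$. By Lemmas \ref{sign} and \ref{comp}(i), $|Z|$ is as small as we wish when $\varepsilon$ and $c_0$ are small. The constants $C$ below do not depend on $c_0$.

Outside $Z$ we have $|h|=|I-\tI|/(J+\tJ)\le C\varepsilon/t$. In $Z$, \eqref{id2} and \eqref{hS} give $|h|\le C(\delta t+|z|)$. Hence, by \eqref{zG} and (F1),
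\[
\|z\|_\infty\le C\|h\|_p\le C\varepsilon/t+C|Z|^{1/p}\big(\delta t+\|z\|_\infty\big).
\]
For small $|Z|$, the last $\|z\|_\infty$ can be absorbed.

Take $x\in\overline\Omega$ with $|(q-\tq)(x)|=\delta$, and $y\in\Omega(x,r)$ with $|u(y)|\ge t$. From
\[
(\sqrt q-\sqrt{\tq})|u|=J-\tJ-\sqrt{\tq}\,(|u|-|\tu|)
\]
we get $|(q-\tq)(y)|\le C\varepsilon/t^2+C\|z\|_\infty/t$. Consequently
\[
\delta\le2Mr^\alpha+C\varepsilon/t^2+C|Z|^{1/p}\delta .
\]
We fix $c_0$ and a threshold for $\varepsilon$ so that the last term is at most $\delta/2$. The choice $r^{\alpha+2N}=\varepsilon$ then gives \eqref{h2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\varepsilon=\|I-\tI\|_1$, which we may assume to be small. Since $|J-\tJ|^2\le|I-\tI|$, we have $\|J-\tJ\|_1\le C\varepsilon^{1/2}$. Proposition \ref{expo} and \eqref{interp}, with $K=\overline\Omega$ and $s=1$, give
\[
\|q-\tq\|_\infty\le2Mr^\alpha+C\varepsilon^{1/2}e^{C_1/r},\qquad0<r\le1 .
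\]
It remains to take $r=4C_1/|\ln\varepsilon|$.
\end{proof}

\subsection{Optimality}

In this subsection the constants may also depend on the reference pair $(q,u)$.

\begin{lemma}\label{pert}
Let $(q,u)$ be regular. If $\|f\|_\infty+[f]_\alpha$ is small enough, there is a pair $(\tq,\tu)\in\mathscr A_\alpha$ with $\tq=q+f$ and
\[
\|u-\tu\|_s+\|J-\tJ\|_s\le C\|fu\|_s\quad(1\le s\le\infty),\qquad\|u-\tu\|_{C^1(\overline\Omega)}\le C\|fu\|_\infty .
\]
\end{lemma}

\begin{proof}
By (F1) and the Fredholm alternative, the Dirichlet inverse $\mathcal R$ of $-L-q$ is bounded on $L^\infty(\Omega)$. Being symmetric, it is bounded on every $L^s(\Omega)$. For small $\|f\|_\infty$, a Neumann series solves $w=\mathcal R(fu+fw)$, with $\|w\|_s\le C\|fu\|_s$. Then $\tu=u+w$ solves the BVP for $q+f$. The new pair belongs to $\mathscr A_\alpha$ because the a priori bounds are strict for $(q,u)$. The other estimates follow from the first inequality in \eqref{w1} and from (F1).
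\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t2}]
The function $m$ is positive, bounded and non-decreasing. So, for small $\varepsilon$, the number $r=\rho(\varepsilon)/2$ belongs to $(0,1]$ and satisfies $r^\alpha m(r)\le\varepsilon$. Choose $x\in K$ with $\|u\|_{L^s(\Omega(x,r))}\le2m(r)$, and let
\[
f(y)=\eta\,(r-|y-x|)_+^\alpha .
\]
Then $[f]_\alpha\le\eta$ and $\|f\|_\infty=f(x)=\eta r^\alpha$. If $\eta$ is a small enough constant, Lemma \ref{pert} gives $\|J-\tJ\|_s\le2C\eta r^\alpha m(r)\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{t3}]
Let $x_0\in K$ be a point where $u$ has order $N$. Then $|u|\le Cr^N$ in $\Omega(x_0,2r)$, so $m(r)\le Cr^{N+n/s}$. Hence $\rho(\varepsilon)\ge c\varepsilon^{1/(\alpha+N+n/s)}$, and Theorem \ref{t2} shows that \eqref{h1} is optimal.

Assume now that $A\in C^{1,\alpha}(\overline\Omega)$, and let $r$ be small. By Proposition \ref{poly} and the bound $|u|\le Cr^N$, we have $|u|\ge cr^N$ on a subset of $\Omega(x_0,r)$ of measure at least $cr^n$. The points of $\Omega(x_0,r)$ within distance $\kappa r$ of $\Gamma$ form a set of measure at most $C\kappa r^n$. So this subset contains a point $y$ at distance at least $cr$ from $\Gamma$. By (F2), there is a ball $D=B(y,c_1r)\subset\Omega$ in which
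\[
cr^N\le|u|\le Cr^N,\qquad|\nabla u|\le Cr^{N-1}.
\]
Take $\phi\in C_c^\infty(B(0,1))$ equal to $|\xi|^2$ near $0$. Set
\[
w=\eta r^{N+2+\alpha}\phi\Big(\frac{\cdot-y}{c_1r}\Big),\qquad f=-\frac{Lw+qw}{u+w}\ \text{ in }D,\qquad f=0\ \text{ elsewhere}.
\]
Then $(q+f,u+w)$ solves \eqref{bvp}. The numerator of $f$ is bounded by $C\eta r^{N+\alpha}$, and its H\"older seminorm by $C\eta r^N$. For small $\eta$ it follows that
\[
[f]_\alpha\le C\eta,\qquad c\eta r^\alpha\le|f(y)|\le\|f\|_\infty\le C\eta r^\alpha .
\]
The new pair therefore lies in $\mathscr A_\alpha$ for a fixed small $\eta$. Finally,
\[
\tI-I=f(u+w)^2+qw(2u+w)=O(r^{\alpha+2N}).
\]
Letting $r\to0$ shows that \eqref{h2} is optimal.
\end{proof}

\begin{remark}{\rm
Suppose that $(q,u)$ is regular and $u\in C^\infty(\overline\Omega)$. Then a H\"older estimate holds on $\overline\Omega$ at this pair if and only if $u$ has no zero of infinite order on $\Gamma$. Indeed, if there is no such zero, the order has a finite maximum $N$ on $\overline\Omega$, and Lemma \ref{taylor} with $k=N$ gives $m(r)\ge cr^{N+n/s}$. If there is one, $m(r)$ decays faster than any power of $r$. Theorem \ref{t2} concludes in both cases.}
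\end{remark}

\begin{proof}[Proof of Theorem \ref{t5}]
After a rigid motion, $0\in\Gamma$ and $\Omega\subset\{x_1>0\}$. Write $\zeta=x_1+ix_2$. Choose $0<r_j\le16^{-j}$, $j\ge1$, so small that
\begin{equation}\label{rj}
\sigma(\varepsilon)\le4^{-j}\quad\text{for }0<\varepsilon\le\exp(-r_j^{-1/2}).
\end{equation}

\smallskip
\emph{A solution that is very small near $0$.} For $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$, let
\[
F(\zeta)=\exp\Big(-\zeta^{-1/2}-\sum_{j\ge1}\frac{2^{-j}}{\zeta+r_j}\Big).
\]
Each term of the sum has non-negative real part, so $|F|\le\exp(-(2|\zeta|)^{-1/2})$. Since $|\zeta+r_j|\ge|\zeta|$, each derivative of the exponent is bounded by a power of $|\zeta|^{-1}$ near $0$. Hence $F$, with $F(0)=0$, is smooth on the closed half-plane and holomorphic inside. It is positive and increasing on $(0,\infty)$. For $|\zeta|\le r_j$ we have $\operatorname{Re}(\zeta+r_j)^{-1}\ge(2r_j)^{-1}$, and therefore
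\[
|F(\zeta)|\le\theta_j:=\exp(-2^{-j-1}/r_j),\qquad|\zeta|\le r_j .
\]

We pass to the Helmholtz equation by Vekua's transformation \cite{Ve}. Set
\[
F_0=F,\qquad F_l(\zeta)=\int_0^\zeta F_{l-1},\qquad U(\zeta)=\sum_{l\ge0}\frac{(-\lambda\overline\zeta/4)^l}{l!}F_l(\zeta).
\]
If $F^*(\zeta)$ is the maximum of $|F|$ on the segment $[0,\zeta]$, then $|F_l(\zeta)|\le|\zeta|^lF^*(\zeta)/l!$. So the series and all its derivatives converge locally uniformly on the closed half-plane. Termwise differentiation gives $\Delta U=4\partial_\zeta\partial_{\overline\zeta}U=-\lambda U$. Moreover,
\[
|U-F|\le\big(e^{\lambda|\zeta|^2/4}-1\big)F^* .
\]
It follows that $|U|\le C\theta_j$ for $|\zeta|\le r_j$, and that $\operatorname{Re}U(\zeta)>0$ for small $\zeta>0$.

Let $u(x)=c\operatorname{Re}U(x_1+ix_2)$, with $c>0$ so small that $\|u\|_2<E$, and let $g=u|_\Gamma$. By analyticity in the half-space, $u\not\equiv0$ in $\Omega$. Since $\lambda$ is not an eigenvalue, $g\not\equiv0$. The pair $(\lambda,u)$ is regular, and $|u|\le C\theta_j$ in $\Omega(0,r_j)$.

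\smallskip
\emph{The perturbations.} For large $j$, $\Omega(0,r_j)$ contains a ball $B(y_j,r_j/2)$. Take $\phi\in C_c^\infty(B(0,1/2))$ with $\|\phi\|_\infty=1$, and set
\[
q_j=\lambda+\eta r_j^\alpha\phi\big((\cdot-y_j)/r_j\big).
\]
For a fixed small $\eta$, Lemma \ref{pert} gives $(q_j,u_j)\in\mathscr A_\alpha$ with
\[
\|u-u_j\|_{C^1(\overline\Omega)}+\|J-J_j\|_\infty\le C\theta_j .
\]

To estimate the $H^1$ norm, let $Z_j=\{|u|\le C_1\theta_j\}$ with $C_1$ large. Outside $Z_j$ we have $q_j=\lambda$ and $uu_j>0$, so $|\nabla(J-J_j)|\le C\theta_j$. In $Z_j$ we have $|\nabla J|+|\nabla J_j|\le C(|\nabla u|+\theta_j/r_j)$. Multiplying $\Delta u+\lambda u=0$ by $u^t=\max(-t,\min(u,t))$ and integrating by parts, we find
\[
\int_{\{|u|\le t\}}|\nabla u|^2=\lambda\int_\Omega u\,u^t+\int_\Gamma u^t\,\partial_\nu u\le Ct .
\]
With $t=C_1\theta_j$, this gives $\varepsilon_j\le C\theta_j^{1/2}/r_j$. Also $\varepsilon_j>0$ by Proposition \ref{uniq}.

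Since $2^{-j}/r_j\ge r_j^{-3/4}$, we obtain for large $j$
\[
-\ln\varepsilon_j\ge2^{-j-3}/r_j\ge r_j^{-1/2}.
\]
Hence $\varepsilon_j\to0$ and, by \eqref{rj},
\[
\frac{\|q_j-\lambda\|_\infty}{\sigma(\varepsilon_j)|\ln\varepsilon_j|^{-\alpha}}\ge\eta r_j^\alpha\,4^j\,\big(2^{-j-3}/r_j\big)^\alpha\ge\eta\,2^{j-3}\to\infty .\qedhere
\]
\end{proof}

\section{Conclusion}

The stability of the inverse medium problem with one internal datum is determined by the size of the solution on small balls, and this size is visible in the data. A zero of finite order produces a H\"older rate with an explicit optimal exponent. Zeros of infinite order can occur only on the boundary, and at worst they produce the rate $|\ln\varepsilon|^{-\alpha}$. The multiplicative constants rest on compactness arguments and are not explicit, except in Proposition \ref{uniq}. Optimality has been proved at regular pairs only.

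\appendix
\section{A Carleman inequality in a half-space}\label{app}

We use the usual conjugation method with a convexified linear weight. What matters for Proposition \ref{expo} is that the convexity of the weight is integrable at infinity, so that the weight grows only linearly.

\begin{lemma}\label{carl}
Let $\mathbb H=\{y_n>1\}$ and write $t=y_n$. Let $\mathcal B=(b^{ij})$ be a symmetric Lipschitz matrix on $\mathbb H$ with
\[
\kappa^{-1}\mathrm{Id}\le\mathcal B\le\kappa\,\mathrm{Id},\qquad|\nabla\mathcal B|\le\kappa t^{-2}.
\]
There are $\mu,\tau_0,C>0$, depending only on $n$ and $\kappa$, such that, with $\varphi(t)=\int_1^te^{-\mu/t'}dt'$,
\[
\tau\int_{\mathbb H}e^{2\tau\varphi}t^{-2}\big(v^2+|\nabla v|^2\big)\le C\int_{\mathbb H}e^{2\tau\varphi}|\dv(\mathcal B\nabla v)|^2
\]
for all $\tau\ge\tau_0$ and all $v\in H^2(\mathbb H)$ with compact support in $\mathbb H$.
\end{lemma}

\begin{proof}
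By density we may assume that $v$ is smooth. Let $\psi=\varphi'$, so that $e^{-\mu}\le\psi\le1$ and $\psi'=\mu t^{-2}\psi$. Set $b=\mathcal Be_n$, $\gamma=b^{nn}$, $X=\psi b$ and $w=e^{\tau\varphi}v$. Then $e^{\tau\varphi}\dv(\mathcal B\nabla v)=P_1w+P_2w+P_3w$, where
\begin{align*}
P_1w&=\dv(\mathcal B\nabla w)+\tau^2\psi^2\gamma w,\\
P_2w&=-2\tau X\cdot\nabla w-2\tau\psi'\gamma w,\\
P_3w&=\tau(2\psi'\gamma-\dv X)w .
\end{align*}
Integration by parts gives
\begin{align*}
-2\int\dv(\mathcal B\nabla w)\,X\cdot\nabla w&=\int\big(2b^{ij}\partial_iX^k\,\partial_jw\,\partial_kw-\partial_k(X^kb^{ij})\,\partial_iw\,\partial_jw\big),\\
-2\int\psi^2\gamma w\,X\cdot\nabla w&=\int\dv(\psi^3\gamma b)\,w^2,\\
-2\int P_1w\,\psi'\gamma w&=2\int\big(\psi'\gamma\,\mathcal B\nabla w\cdot\nabla w+w\,\mathcal B\nabla w\cdot\nabla(\psi'\gamma)-\tau^2\psi^2\psi'\gamma^2w^2\big).
\end{align*}
In the first identity, the terms in which the derivative falls on $\psi$ are $2\psi'(b\cdot\nabla w)^2-\psi'\gamma\,\mathcal B\nabla w\cdot\nabla w$. In the second, the corresponding term is $3\psi^2\psi'\gamma^2w^2$. All other terms in these two identities contain $\nabla\mathcal B$. Summing, and discarding the square $(b\cdot\nabla w)^2$, we obtain
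\begin{align*}
\int P_1w\,P_2w\ge{}&\int\psi'\big(\tau\gamma\,\mathcal B\nabla w\cdot\nabla w+\tau^3\psi^2\gamma^2w^2\big)\\
&-C_0\int\psi t^{-2}\big(\tau|\nabla w|^2+\tau^3\psi^2w^2\big)-C_\mu\tau\int t^{-2}|w||\nabla w| ,
\end{align*}
where $C_0$ does not depend on $\mu$.

Since $\psi'=\mu t^{-2}\psi$, we can fix $\mu$ so that the second term is at most half of the first. For large $\tau$ the third is absorbed too, because $2\tau|w||\nabla w|\le|\nabla w|^2+\tau^2w^2$. Thus
\[
c\int t^{-2}\big(\tau|\nabla w|^2+\tau^3w^2\big)\le\int P_1w\,P_2w\le\int e^{2\tau\varphi}|\dv(\mathcal B\nabla v)|^2+\int(P_3w)^2 .
\]
As $|P_3w|\le C\tau t^{-2}|w|$, the last integral is also absorbed for large $\tau$. The lemma now follows from $e^{\tau\varphi}|\nabla v|\le|\nabla w|+\tau|w|$.
\end{proof}

\end{document}
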